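# Separators Are Enough: A sharp threshold for linear-size induced-universal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, for every $\alpha>2$, every monotone class of bounded-degree graphs with balanced separators of size $O(n/\log^\alpha n)$ has an induced-universal graph with $O(n)$ vertices and $O(n)$ edges. The exponent $2$ is best possible: for every $\alpha<2$, neither linear bound holds in general. Achieving both bounds at once was open even for bounded-degree planar graphs (Rotbart, 2026).

The construction also handles large degrees. For every monotone class with strongly sublinear separators, it gives $n(\log\Delta)^{O(1)}$ vertices and edges for the graphs of maximum degree $\Delta$. This improves the $n^{1+o(1)}$ bound of Dujmović, Gavoille, Joret, Micek, Morin and Wood (2026) for proper minor-closed classes, and uses no structure theorem.

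## 1 Introduction

A graph $U_n$ is *$n$-subgraph-universal* for a class $\mathcal G$ if it contains a copy of each $n$-vertex member of $\mathcal G$. It is *$n$-induced-universal* if these copies can be taken to be induced. The usual goal is to minimize the number of edges in the first setting and the number of vertices in the second. Numbering the vertices of an induced-universal graph gives an *adjacency labelling*, in which adjacency is decided from two labels alone [18]. Thus $O(n)$ vertices correspond to labels of $\log n+O(1)$ bits. (Logarithms are binary.)

The study of subgraph-universal graphs began with separators. Chung and Graham [9] obtained $O(n\log n)$ edges for trees, and Babai et al. [3] obtained $O(n^{3/2})$ edges for planar graphs. In the bounded-degree case, Bhatt, Chung, Leighton and Rosenberg [5] reached $O(n)$ for trees and $O(n\log n)$ for planar graphs. Capalbo [7] reduced the latter bound to $O(n)$; see also [8]. The method of [5] joins separators by complete bipartite graphs, so it costs about $n^{2\beta}$ edges once the separators have size $n^\beta$ with $\beta>1/2$.

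Progress on induced-universal graphs has relied on finer structure. Trees need only $O(n)$ vertices [2]. Product structure gives $n^{1+o(1)}$ vertices for planar graphs [10], and also $n^{1+o(1)}$ edges [15]. Dujmović, Gavoille, Joret, Micek, Morin and Wood [11] extended both bounds to all proper minor-closed classes by means of the Graph Minor Structure Theorem.

This paper shows that separators alone suffice, even very weak ones. For bounded degree, it determines how weak they can be if the universal graph is to have linear size.

### 1.1 New Results

A class is *monotone* if it is closed under subgraphs. A *balanced separator* of an $n$-vertex graph is a vertex set whose deletion leaves components with at most $2n/3$ vertices. A class *has separators of size $O(f(n))$* if each of its $n$-vertex graphs has a balanced separator of that size.

**Theorem 1.** *Let $\alpha>2$, and let $\mathcal G$ be a monotone class of bounded maximum degree with separators of size $O(n/\log^\alpha n)$. For every $n$, there is an $n$-induced-universal graph for $\mathcal G$ with $O(n)$ vertices and $O(n)$ edges.*

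The exponent cannot be lowered below $2$, even if only one of the two bounds is wanted.

**Theorem 2.** *For every $\alpha\in[1,2)$ there is a monotone class of bounded maximum degree with separators of size $O(n/\log^\alpha n)$ and the following property. For infinitely many $n$, every $n$-induced-universal graph has $n\cdot2^{\Omega(\log^{2-\alpha}n)}$ vertices, and every $n$-subgraph-universal graph has $n\cdot2^{\Omega(\log^{2-\alpha}n)}$ edges.*

With somewhat smaller separators, the overhead grows very slowly with the degree. Let $\mathcal G_\Delta$ consist of the graphs in $\mathcal G$ of maximum degree at most $\Delta$.

**Theorem 3.** *Let $\mathcal G$ be a monotone class. For all $n$ and all $\Delta\ge4$, there is an $n$-induced-universal graph for $\mathcal G_\Delta$ whose numbers of vertices and edges are at most*

*(a) $n\cdot2^{O((\log\Delta)^\gamma)}$, if $\mathcal G$ has separators of size $O(n/\log^\alpha n)$ and $4/\alpha<\gamma<1$;*

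*(b) $n(\log\Delta)^{O(1)}$, if $\mathcal G$ has separators of size $O(n^{1-\varepsilon})$ for some $\varepsilon>0$.*

*The implied constants do not depend on $n$ or $\Delta$.*

Part (b) is optimal for edges up to the exponent, since star forests force $\Omega(n\log\Delta)$ edges for $\Delta<n$. It applies to all classes of polynomial expansion [14], to intersection graphs of balls of bounded ply in any fixed dimension [21], and to proper minor-closed classes [1].

**Corollary 4.** *Every proper minor-closed class has $n$-induced-universal graphs with $n(\log n)^{O(1)}$ vertices and edges.*

The proof gives each vertex a binary address. Each address bit is constant on the small pieces left by a cheap cut of the whole graph, so adjacent vertices usually have the same address. A vertex near a cut must record where its neighbours' addresses differ from its own. It is given a larger weight, and hence a shorter address, to make room for this record.

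Two steps are needed to reach the exponent $2$. First, weighted graphs must be cut as cheaply as unweighted ones (Corollary 9). Second, a vertex cannot afford to name the bit that changes across a cut. We move this bit to the front of its block over a constant number of steps as the cut is approached (Lemma 11).

### 1.2 Relation to Recent Work

The universal graphs in [11] have size $n\cdot2^{O((\log n)^{3/4})}$. Rotbart [23] reduced the number of vertices to $n(\log n)^{O(1)}$ for classes with product structure, and to $n\cdot2^{O(\sqrt{\log n\log\log n})}$ for proper minor-closed classes.

The closest result to Theorem 1 is also due to Rotbart [24]. He constructs induced-universal graphs with $n\Delta^{O(1)}$ vertices for planar graphs of maximum degree $\Delta$, and with $O(n)$ vertices for bounded-degree $k$-planar graphs. His planar construction has $n^{3/2-o(1)}$ edges, and he asks whether $O(n)$ vertices and $O(n)$ edges are possible together. Theorem 1 answers this question.

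Dvořák and Norine [13] proved that separators of size $O(n/(\log n\log\log n)^2)$ force a class to be small, that is, to have at most $n!\,2^{O(n)}$ labelled $n$-vertex graphs. Theorem 1 shows that, for bounded degree, nearly the same hypothesis puts all these graphs inside one graph of linear size.

Several ingredients come from earlier work.

- Placing exceptional vertices high in a binary tree goes back to [5, 9]. Giving heavy vertices short codes is central to [10, 11].
- Lemma 7 is a relative of the density bounds in [14, 16, 20].
- Lemma 8 combines spreading metrics [17], region growing [19], and the random rounding of flows to minors [6]. Weighted separators were studied by Dvořák [12].
- Moving a bit to a fixed place before flipping it is the idea behind shuffle-exchange networks.
- Moshkovitz and Shapira [22] used the hypercube to build graphs all of whose subgraphs have small separators, as we do for Theorem 2.

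**Organization of the Paper.** Section 2 shows how to cut weighted graphs into light pieces. Section 3 constructs the addresses. Section 4 turns them into universal graphs and proves Theorems 1 and 3. Section 5 proves Theorem 2, and Section 6 lists what remains open.

## 2 Building blocks

Graphs are finite and simple. The *density* of a graph $F$ is $|E(F)|/|V(F)|$. For a vertex weighting $w$, we write $w(S)$ for the total weight of a set or subgraph $S$. Let $[b]:=\{1,\dots,b\}$ and $\lg x:=\log\max\{2,x\}$.

In Sections 2–4, $\mathcal G$ is a monotone class of one of two types:

- *logarithmic type*: separators of size $O(n/\lg^\alpha n)$, where $\alpha>2$;
- *polynomial type*: separators of size $O(n^{1-\varepsilon})$, where $0<\varepsilon<1$.

### 2.1 Separators and Discrepancy

**Lemma 5.** *There is $c>0$ such that the following holds, with $\varphi(M):=c\lg^\alpha M$ for logarithmic type and $\varphi(M):=cM^\varepsilon$ for polynomial type. Let $H\in\mathcal G$ have at most $M$ vertices, and let $T\subseteq V(H)$. Then there are a set $S\subseteq V(H)$ with $|S|\le M/\varphi(M)$ and a partition $(A,B)$ of $T\setminus S$ such that $|A|,|B|\le2|T|/3$ and $H-S$ has no $A$–$B$ path.*

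*Proof.* While some component contains more than $2|T|/3$ vertices of $T$, delete a balanced separator of that component. The successive components have at most $M,\frac23M,\frac49M,\dots$ vertices. For polynomial type, the separator sizes are bounded by a geometric series. For logarithmic type, the components with at least $\sqrt M$ vertices contribute $O(M/\lg^\alpha M)$ and the others contribute $O(\sqrt M)$.

To form $A$, take a component containing at least $|T|/3$ vertices of $T$, if there is one. Otherwise add components until that many are collected or none remain. ∎

**Theorem 6 (Beck and Fiala [4]).** *If $z_1,\dots,z_r\in\mathbb R^s$ each have $\ell_1$-norm at most $\omega$, then there are signs such that $\|\pm z_1\pm\dots\pm z_r\|_\infty\le2\omega$.*

### 2.2 Short Path Models

Let $\ell\ge2$ be an integer. An *$\ell$-model* in $G$ of a graph $F$, where $V(F)\subseteq V(G)$, assigns to each edge $uv$ of $F$ a $u$–$v$ path in $G$ with at most $\ell$ vertices. Edges with no common end must receive vertex-disjoint paths.

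The edges whose paths contain a given vertex of $G$ pairwise share an end. Hence two vertices of $F$ cover all of them.

**Lemma 7.** *If $F$ has an $\ell$-model in some $G\in\mathcal G$, then the density of $F$ is at most $2^{O(\ell^{1/\alpha})}$ for logarithmic type, and at most $\ell^{O(1)}$ for polynomial type.*

*Proof.* Let $\eta(m):=4\sqrt{\ell/\varphi(m)}$, and let $m_0$ be the least positive integer with $\eta(m_0)\le1/12$. Suppose $F$ has $m\ge m_0$ vertices and $e>0$ edges, and put $\eta:=\eta(m)$. We find a subgraph with at most $3m/4$ vertices and almost the same density.

Sample $\lceil2m/\eta\rceil$ edges of $F$ independently and uniformly. If disjoint sets $A,B\subseteq V(F)$ are joined by more than $\eta e$ edges, then the sample misses all these edges with probability at most $\exp(-2m)$. There are $3^m$ pairs $(A,B)$, so some sample contains an edge between every such pair.

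Let $H\subseteq G$ consist of $V(F)$ and the paths of the edges in this sample. It has at most $M:=4m\ell/\eta$ vertices. Lemma 5, with $T=V(F)$, gives $S,A,B$ with
$$|S|\le M/\varphi(m)=\eta m/4 .$$
Let $Z$ consist of $S\cap V(F)$ and, for each $x\in S$, at most two vertices covering the edges whose paths contain $x$. Then $|Z|\le\eta m$. Remove the vertices of $Z$ from $A$ and $B$. Now no sampled edge joins $A$ to $B$, so at most $\eta e$ edges of $F$ do.

The graphs $F[A\cup Z]$ and $F[B\cup Z]$ each have at most $3m/4$ vertices. Together they have at most $(1+\eta)m$ vertices and at least $(1-\eta)e$ edges. So one of them has density at least $\exp(-3\eta)\,e/m$. It also has an $\ell$-model in $G$.

Repeat until fewer than $m_0$ vertices remain. This shows that the density of $F$ is at most
$$m_0\exp\Big(3\sum_{i\ge0}\eta\big((4/3)^im_0\big)\Big).$$
For polynomial type, $m_0=\ell^{O(1)}$ and the sum is $O(1)$. For logarithmic type, $\lg m_0=\Theta(\ell^{1/\alpha})$. Since $\alpha>2$, the sum is $O(\sqrt\ell\,(\lg m_0)^{1-\alpha/2})=O(\ell^{1/\alpha})$. ∎

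Every graph has a $2$-model in itself, so $\mathcal G$ has bounded degeneracy. Fix an integer $d\ge1$ such that every graph in $\mathcal G$ has an orientation of maximum outdegree at most $d$.

### 2.3 Cutting Weighted Graphs

**Lemma 8.** *Suppose that every graph with an $\ell$-model in $G$ has density at most $\rho$, where $\rho\ge1$. Let $R:=50\ell^3\rho^2$ and $w:V(G)\to[1,K]$. Then there is $X\subseteq V(G)$ such that every component of $G-X$ has weight at most $2RK$, and*
$$w(X)\le\frac{16\ln(2\ell RK)}{\ell}\,w(G).$$

*Proof.* Let $W:=w(G)$. For $y:V(G)\to\mathbb R_{\ge0}$, the *$y$-length* of a path is the sum of $y$ over its vertices. A *fan* at $v$ is a probability distribution on paths that start at $v$ and have between $2$ and $\ell$ vertices, such that the path ends at any given $u$ with probability at most $w(u)/(RK)$.

**The lengths.** We claim that some $y\ge0$ with $\sum_xw(x)y(x)\le W/\ell$ gives every fan expected $y$-length at least $1$.

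The fans at each vertex form a polytope, so these conditions form a finite linear program. If the claim fails, duality gives a nonnegative combination of fans that assigns a value $f(P)$ to each directed path $P$, with
$$\sum_Pf(P)=W/\ell,\qquad\sum_{P\ni x}f(P)\le w(x)\quad\text{for all }x.$$
The fans at $v$ have total coefficient at most $w(v)$, since all their paths contain $v$. Hence the paths from $v$ to $u$ have total value at most $w(v)w(u)/(RK)$.

Let $A:=10\ell^2\rho$, so that $A^2=2\ell R$. Make each vertex $v$ a *terminal* independently with probability $w(v)/(AK)$. Independently for each ordered pair $(v,u)$ of distinct terminals, choose at most one path from $v$ to $u$, taking $P$ with probability $f(P)RK/(w(v)w(u))$. Overall, $P$ is chosen with probability $f(P)/(2\ell K)$.

Two paths with no common end are chosen independently. So, given that $P$ is chosen, the expected number of chosen paths that meet $P$ but share no end with it is at most $\ell K/(2\ell K)=1/2$. Discard each chosen path for which there is such a path. Of those that remain, keep one for each unordered pair of ends.

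The result is an $\ell$-model of a graph on the terminals. This graph has at least $W/(8\ell^2K)$ edges and exactly $W/(10\ell^2\rho K)$ vertices in expectation. That contradicts the density bound and proves the claim.

Let $z:=y+1/\ell$, so $\sum_xw(x)z(x)\le2W/\ell$. A path of $z$-length less than $1$ has fewer than $\ell$ vertices. The vertices $u\ne v$ reached from $v$ by such paths have total weight less than $RK$. Otherwise, choosing one of them with probability proportional to its weight would give a fan of expected $y$-length less than $1$. Together with $v$, these vertices therefore have weight at most $2RK$.

**The cut.** Put every vertex with $z(x)\ge1/4$ into $X$. These vertices have total weight at most $8W/\ell$. Let $H$ be the remaining graph, and repeat the following step until $H$ is empty.

Choose $v\in V(H)$. For $u$ in the component of $v$, let $\delta(u)$ be the least $z$-length of a $v$–$u$ path in $H$, and let $I_u:=[\delta(u)-z(u),\delta(u))$. For $r\in[1/4,1/2]$, define
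$$Q(r):=\{u:\delta(u)\le r\},\qquad S(r):=\{u:r\in I_u\},\qquad \Phi(r):=\sum_uw(u)\,|I_u\cap[0,r]|.$$
Then $v\in Q(r)$, and $S(r)$ contains all neighbours of $Q(r)$ in $H-Q(r)$. Every vertex of $Q(r)\cup S(r)$ has $\delta(u)<1$, so this set has weight at most $2RK$.

Hence $1/\ell\le\Phi(1/4)\le\Phi(1/2)\le2RK$. Also $\Phi'(r)=w(S(r))$ for all but finitely many $r$. Integrating $\Phi'/\Phi$ shows that some $r$ satisfies
$$w(S(r))\le4\ln(2\ell RK)\,\Phi(r)\le4\ln(2\ell RK)\sum_{u\in Q(r)\cup S(r)}w(u)z(u).$$
Add $S(r)$ to $X$, and delete $Q(r)\cup S(r)$ from $H$.

Each component of $G-X$ lies in one of the sets $Q(r)$. Summing over the steps gives $w(X)\le(8+8\ln(2\ell RK))W/\ell$. ∎

**Corollary 9.** *There are constants $C_0,c_0>0$ such that the following holds, with $\psi(t):=t^{-\alpha}$ for logarithmic type and $\psi(t):=2^{-c_0t}$ for polynomial type. For every $G\in\mathcal G$, every $w:V(G)\to[1,K]$ and every integer $t\ge1$, there is $X\subseteq V(G)$ such that every component of $G-X$ has weight at most $2^tK$, and*
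$$w(X)\le C_0\,(t+\log K)\,\psi(t)\,w(G).$$

*Proof.* For bounded $t$, take $X=V(G)$. For large $t$, apply Lemma 8 with $\ell=\lceil c't^\alpha\rceil$ or $\ell=\lceil2^{c_0t}\rceil$, according to the type. If $c'$ and $c_0$ are small enough, Lemma 7 gives $\ell\le2R\le2^t$. ∎

## 3 Weighted Addresses

Fix $n$ and $\Delta\ge4$. We prove Theorems 1 and 3 together.

### 3.1 Parameters and Blocks

We choose constants $\beta>0$ and $\theta\in(0,1/2)$, and functions $t$ and $\mu$ on $[2,\infty)$.

- **Case I (Theorem 1).** Take $\beta\in(0,\alpha-2)$ and $\theta:=1/3$. Choose $\gamma<1$ with $\gamma\alpha>2+\beta$ and $\gamma+\beta\theta>1$. Then choose an integer $D\ge1$ with $\gamma+\beta\theta-2d/D>1$. Let
$$b(h):=\lceil h^{\gamma/D}\rceil,\qquad t(h):=b(h)^D,\qquad\mu(h):=\big(16^{D+3}b(h)^2\big)^d .$$
- **Case II (Theorem 3(a)).** Take $\beta\in(2,\gamma\alpha-2)$ and $\theta\in(1/\beta,1/2)$. Let $t(h):=\lceil h^\gamma\rceil$ and $\mu(h):=2^dt(h)$.
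- **Case III (Theorem 3(b)).** Take $\beta:=3$ and $\theta:=2/5$. Let $t(h):=\lceil\max\{2,6/c_0\}\log h\rceil$ and $\mu(h):=2^dt(h)$.

Constants may depend on $\mathcal G$ and on these choices. They may depend on $\Delta$ only in Case I. In every case, $t$ is non-decreasing, $t(h)=o(h)$, $t(h)=\Omega(\log h)$, and $t(h+h')=O(t(h)+t(h'))$.

Let $L:=\lceil\log(4(1+2d)n)\rceil$. Let $h_*\ge4$ be a large constant, with $t(h)\le h/10$ for all $h\ge h_*$. Put $h_0:=L$. As long as $h_i>h_*$, define
$$t_i:=t(h_i),\qquad h_{i+1}:=h_i-t_i,\qquad K_i:=2^{h_i-5t_i},\qquad\lambda_i:=h_i^\beta,\qquad\mu_i:=\mu(h_i).$$
Let $k$ be the first index with $h_k\le h_*$. Addresses will consist of *blocks* $0,\dots,k-1$, where block $i$ has $t_i$ *coordinates*.

Let $\kappa$ be the constant in (3) below, which does not depend on $h_*$. We take $h_*$ so large that
$$\sum_{i<k}t_i\lambda_ih_i\psi(t_i)\le\frac1{12C_0\kappa},\qquad\sum_{i<k}\mu_i\lambda_i^{-\theta}\le\frac12,\qquad\sum_{i<k}2^{-t_i}\le\frac14.\tag{1}$$

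To see that this is possible, note that the $t_i$ integers in $(h_{i+1},h_i]$ are all within a factor $2$ of $h_i$. Hence $\sum_it_ih_i^{-s}=O(\sum_{j>h_*/2}j^{-s})$, which tends to $0$ with growing $h_*$ whenever $s>1$. Each sum in (1) has terms $O(t_ih_i^{-s})$ for such an $s$:

- In the first sum, $s=\gamma\alpha-\beta-1$ in Cases I and II, and $s=2$ in Case III.
- In the second sum, $s=\gamma+\beta\theta-2d/D$ in Case I, and $s=\beta\theta$ otherwise.
- In the third sum, $s=2$.

### 3.2 Weights and Cuts

Let $G\in\mathcal G_\Delta$ have $n$ vertices, and orient it with maximum outdegree at most $d$. For $a:V(G)\to[1,\infty)$, define the weighting $w=w_a$ by
$$w(v)=(1+\deg v)\,a(v)+\sum_{u\to v}\frac{w(u)}{4d}+\sum_{v\to u}\frac{w(u)}{4\deg u}.$$
Each $w(u)$ appears on the right-hand sides with total coefficient at most $1/2$. So iteration converges to the unique solution, which is linear and non-decreasing in $a$.

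It also follows that $w(G)\le2\sum_v(1+\deg v)a(v)$. Likewise, when $a$ increases, $w(G)$ increases by at most twice the increase of this sum. For every arc $v\to u$,
$$w(u)\ge\frac{w(v)}{4d},\qquad w(v)\ge\frac{w(u)}{4\deg u}\ge\frac{a(u)}4.\tag{2}$$

For $X\subseteq V(G)$, define the set $N(X)$ as follows. In Case I, it consists of the vertices at distance at most $D+1$ from $X$ in the undirected graph. In Cases II and III, it consists of $X$ and the in-neighbours of $X$. There is a constant $\kappa$ such that, for all $a$ and $X$,
$$w(N(X))\le\kappa\,w(X).\tag{3}$$
In Case I this holds because degrees are bounded and, by (2), adjacent weights have bounded ratio. In the other cases the definition of $w$ gives $\kappa=1+4d$.

We will choose a *cut* $X_{i,p}\subseteq V(G)$ for every coordinate $p$ of every block $i$. The cuts determine
$$m_i(v):=|\{p:v\in N(X_{i,p})\}|,\qquad a(v):=\prod_{i<k}\lambda_i^{m_i(v)},\qquad w:=w_a,$$
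and the nested sets
$$V_i:=\{v:w(v)\le K_j\text{ for all }j\le i\}\qquad(0\le i<k).$$
The cuts must be cheap for the very weights that they create. The next lemma arranges this.

**Lemma 10.** *The cuts can be chosen so that $w(G)\le2^L$ and every component of every graph $G[V_i]-X_{i,p}$ has weight at most $2^{t_i+1}K_i$.*

*Proof.* Start with all cuts empty, so the initial total weight is $W_0\le2(1+2d)n$. Cuts will only grow. Hence weights only increase, and the sets $V_i$ only shrink.

For each pair $(i,p)$, maintain a family of disjoint vertex sets, called *parts*. The parts cover $V_i\setminus X_{i,p}$, and no edge joins two different parts. Initially the only part is $V(G)$.

Suppose some part $Q$ for $(i,p)$ has $w(Q\cap V_i)>2^{t_i+1}K_i$. Apply Corollary 9 to $G[Q\cap V_i]$ with the current weights, $K=K_i$ and $t=t_i$. Add the resulting set $X$ to $X_{i,p}$. Replace $Q$ by the components of $G[Q\cap V_i]-X$, and then update the weights. The new parts are proper subsets of $Q$, so this process terminates. At the end, the bound on components holds.

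Let $W$ be the final total weight. The step just described changes $a$ only on $N(X)$, and by a factor of at most $\lambda_i$. By (3), it increases the total weight by at most
$$2\lambda_i\,w(N(X))\le2\lambda_i\kappa\,C_0h_i\psi(t_i)\,w(Q\cap V_i).$$

Fix $(i,p)$. The initial part has weight at most $W$ when it is processed. Every other part has weight at most $2^{t_i}K_i$ when it is created. So, if it is processed, it gained at least half of its weight during its lifetime. The lifetimes of the parts containing any one vertex are disjoint, so these gains sum to at most $W$.

The quantities $w(Q\cap V_i)$ therefore sum to at most $3W$ over all steps for $(i,p)$. By (1),
$$W\le W_0+6C_0\kappa W\sum_{i<k}t_i\lambda_ih_i\psi(t_i)\le W_0+W/2 .$$
Hence $W\le2W_0\le2^L$. ∎

Fix these cuts and weights. The *depth* of $v$ is the number of sets $V_i$ containing $v$. If this number is $i$, then the *height* of $v$ is $h(v):=h_i$. The definitions give
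$$h(v)-5t(h(v))-h_*\le\log w(v)\le h(v).\tag{4}$$
For the upper bound, use $w(G)\le2^L$ at depth $0$, and $K_{i-1}\le2^{h_i}$ at depth $i\ge1$. For the lower bound, use $w(v)>K_i$ at depth $i<k$, and $w(v)\ge1$ at depth $k$.

The *pieces* for $(i,p)$ are the components of $G[V_i]-X_{i,p}$ and the single vertices of $V_i\cap X_{i,p}$. Each piece has weight at most $2^{t_i+1}K_i$. In Section 3.4 we choose functions $x_{i,p}:V_i\to\{0,1\}$ that are constant on pieces. For any such choice,
$$\text{adjacent }u,v\in V_i\text{ have }x_{i,p}(u)\ne x_{i,p}(v)\text{ only if }u\text{ or }v\text{ lies in }X_{i,p}.\tag{5}$$

### 3.3 Frames

Each vertex $v$ stores the bits of block $i$ in its own order. This order is a permutation $g_v$ of the coordinates of the block, called the *frame* of $v$. For $v\in V_i$, let $y_i(v)\in\{0,1\}^{t_i}$ be the string that has the bit $x_{i,p}(v)$ in coordinate $g_v(p)$. In Cases II and III, every frame is the identity.

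In Case I, let $b:=b(h_i)\ge2$. Identify the coordinates of block $i$ with $[b]^D$. These are the leaves of the tree whose nodes are the strings over $[b]$ of length at most $D$.

Let $P(v)$ consist of the root and every non-empty string $\sigma$ that is a prefix of some coordinate $p$ with
$$\operatorname{dist}(v,X_{i,p})\le D+1-|\sigma| .$$
This set is closed under taking prefixes. Moreover,
$$\text{if }uv\in E(G),\text{ then the parent of each non-root node of }P(u)\text{ lies in }P(v).\tag{6}$$

For a node $\sigma$, let $J_v(\sigma):=\{j\in[b]:\sigma j\in P(v)\}$. For $J\subseteq[b]$, let $\pi_J$ be the permutation of $[b]$ that moves $J$ to the front and preserves the order within $J$ and within its complement. Define a tree automorphism by
$$g_v(\sigma j):=g_v(\sigma)\,\pi_{J_v(\sigma)}(j).$$
Its action on the leaves is the frame of $v$. The tree has fewer than $2t_i$ nodes and $P(v)$ determines $g_v$, so at most $4^{t_i}$ frames occur in block $i$.

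Number the out-neighbours of $v$ as $u_1,u_2,\dots$. A *move* for $v$ in block $i$ is a $d$-tuple of maps from $\{0,1\}^{t_i}$ to itself. Its $j$th entry must take $y_i(v)$ to $y_i(u_j)$ whenever $u_j$ exists and $v,u_j\in V_i$.

**Lemma 11.** *For all $i<k$ and $m\ge0$ there is a set $\mathcal M_{i,m}$ of at most $\mu_i^m$ tuples, independent of $G$, that contains a move in block $i$ for every vertex $v$ with $m_i(v)=m$.*

*Proof.* We use the identity for all unconstrained entries.

In Cases II and III, (5) shows that $y_i(u_j)$ differs from $y_i(v)$ only in the $m$ coordinates $p$ with $v\in N(X_{i,p})$. There are at most $t_i^m$ choices for these coordinates, and $2^{dm}$ choices for the bits to flip.

In Case I, it suffices to find $(16^{D+3}b^2)^m$ maps, independent of $G$, one of which takes $y_i(v)$ to $y_i(u)$ for each neighbour $u$. Let $P:=P(u)\cup P(v)$. Every non-root node of $P$ is a prefix of one of the $m$ coordinates $p$ with $v\in N(X_{i,p})$. If $m=0$, then both frames are the identity and $y_i(u)=y_i(v)$. So assume $m\ge1$. Then the tree $P$ has at most $m$ leaves and at most $Dm+1$ nodes.

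Call a coordinate $p$ *flipped* if $x_{i,p}(u)\ne x_{i,p}(v)$. Call a node $\sigma$ *changed* if $J_u(\sigma)\ne J_v(\sigma)$. By (5) and (6), all flipped coordinates and all changed nodes lie in $P(v)$.

A changed node has a child that lies in exactly one of $P(u)$ and $P(v)$. By (6) and closure under prefixes, this child is a leaf of $P$. So there are at most $m$ changed nodes. The sum of (number of children minus one) over the internal nodes of $P$ is at most $m-1$. Hence the changed nodes have at most $2m$ children in $P$ altogether.

Record the following data.

1. The tree $g_v(P(v))$. The children of each of its nodes are numbered consecutively from $1$, so it is determined by its shape as an ordered tree. There are at most $4^{Dm+1}$ possibilities.
2. The images under $g_v$ of the changed nodes and of the flipped coordinates. These are two subsets of that tree, giving at most $4^{Dm+1}$ possibilities.
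3. The sets $J_u(\sigma)$ and $J_v(\sigma)$ for each changed node $\sigma$, in the preorder of the images. These form a list of at most $2m$ entries, each consisting of a digit, two membership bits and an end-of-node bit. There are at most $(16b)^{2m}$ possibilities.

The data determine $\tau:=g_ug_v^{-1}$. Indeed, $\tau$ permutes the children of $g_v(\sigma)$ by $\pi_{J_u(\sigma)}\pi_{J_v(\sigma)}^{-1}$, which is the identity unless $\sigma$ is changed. To obtain $y_i(u)$ from $y_i(v)$, flip the recorded coordinates and then permute the coordinates by $\tau$. The number of possible maps is at most $16^{Dm+1}(16b)^{2m}\le(16^{D+3}b^2)^m$. ∎

The *record* of $v$ consists of the numbers $m_i(v)$ and a move from $\mathcal M_{i,m_i(v)}$ for each block $i$. By (1), the number of possible records of a vertex with $a(v)\le A$ is at most
$$\sum_{(m_i):\ \prod\lambda_i^{m_i}\le A}\ \prod_i\mu_i^{m_i}\ \le\ A^\theta\prod_i\big(1-\mu_i\lambda_i^{-\theta}\big)^{-1}\ \le\ 2A^\theta.\tag{7}$$

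### 3.4 Balanced Addresses

The *address* of a vertex $v$ of depth $i$ is the concatenation $y_0(v)\cdots y_{i-1}(v)$. It has length $L-h(v)$.

**Lemma 12.** *The functions $x_{i,p}$ can be chosen so that, for all $i\le k$ and $z\in\{0,1\}^{L-h_i}$, the vertices whose address begins with $z$ have total weight at most $2^{h_i+1}$.*

*Proof.* We choose the blocks in order and prove the bound $2^{h_i}(1+4\sum_{j<i}2^{-t_j})$. By (1), this suffices. For $i=0$ it follows from Lemma 10.

Suppose blocks $0,\dots,i-1$ have been chosen. Divide $V_i$ into *groups* according to the address so far and the frame in block $i$. Frames depend only on the cuts, so they are already known. Let $\omega:=2^{t_i+1}K_i$.

Treat the coordinates $p$ of block $i$ one at a time. Associate with each piece for $(i,p)$ the vector of its weights in the current groups. This vector has $\ell_1$-norm at most $\omega$. Theorem 6 gives a sign for each piece, which defines $x_{i,p}$.

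Split every group according to $x_{i,p}$. A group of weight $W'$ splits into two groups of weight at most $W'/2+\omega$. After all $t_i$ coordinates, an initial group of weight $W'$ has split into groups of weight at most $2^{-t_i}W'+2\omega$.

Within one initial group the frame is fixed, so each value of $y_i$ corresponds to at most one final group. Now fix the address so far and the value of $y_i$, and sum over the at most $4^{t_i}$ frames. The total weight is at most $2^{-t_i}$ times the previous bound, plus
$$4^{t_i}\cdot2\omega=4\cdot2^{h_{i+1}-t_i}.$$
This is the required bound for $i+1$. ∎

By (4) and Lemma 12, at most $2^{5t(h)+h_*+1}$ vertices of height $h$ have the same address. Give these vertices distinct *indices*, starting from $1$. The *name* of a vertex consists of its height, its address and its index. Distinct vertices have distinct names.

## 4 Proof of Theorems 1 and 3

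The *label* of $v$ consists of its name, its record, and the following *extra fields* for each out-neighbour $u$:

- the height of $u$;
- the index of $u$;
- the blocks of the address of $u$ that lie beyond the end of the address of $v$, if there are any.

The label of $v$ determines the names of all out-neighbours of $v$, by a rule that does not depend on $G$. The record supplies the blocks that both addresses have, and the extra fields supply everything else.

**The universal graph.** Fix such a labelling for each $n$-vertex graph in $\mathcal G_\Delta$. Let the vertices of $U_n$ be all labels that occur. Join two labels if they occur on the ends of an edge in one of these graphs.

Each graph $G$ embeds in $U_n$ through its labels. Suppose the labels of $v,u\in V(G)$ are adjacent in $U_n$. Then one of them, say the label of $v$, lists the name of $u$ as the name of an out-neighbour. Names are distinct in $G$, so $vu\in E(G)$. Thus the copy of $G$ is induced.

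**The number of vertices.** Let $\Gamma(h):=t(h)+t(\log\Delta)$, and consider an arc $v\to u$ with $h(v)=h$. By (2) and (4), $\log w(u)\le h+\log(4\Delta)$. Since $t(x)=o(x)$, (4) then gives $h(u)=O(h+\log\Delta)$, and therefore
$$\Gamma(h(u))=O(\Gamma(h)).\tag{8}$$
Also, (2) and (4) give
$$h(u)\ge\log w(u)\ge\log w(v)-\log(4d)\ge h-O(\Gamma(h)).$$
So the address of $u$ is at most $O(\Gamma(h))$ bits longer than that of $v$. It follows that the index of $v$ and all its extra fields have $2^{O(\Gamma(h))}$ possible values.

There are $2^{L-h}$ possible addresses. Since $a(v)\le w(v)\le2^h$, (7) allows at most $2^{\theta h+1}$ records. The number of labels of height $h$ is therefore at most
$$2^{L-(1-\theta)h+O(\Gamma(h))}.\tag{9}$$

**The number of edges.** We count the pairs of labels that occur on an arc $v\to u$ with $h(v)=h$. The label of $v$ leaves at most $d$ choices for the name of $u$. By (2), $a(u)\le4w(v)\le2^{h+2}$, so (7) allows $O(2^{\theta h})$ records for $u$. By (8), the extra fields of $u$ have $2^{O(\Gamma(h))}$ possible values. The number of pairs is thus at most
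$$2^{L-(1-2\theta)h+O(\Gamma(h))}.\tag{10}$$

Since $\theta<1/2$ and $t(h)=o(h)$, summing (9) and (10) over $h$ gives
$$|V(U_n)|+|E(U_n)|\le2^L\cdot2^{O(t(\log\Delta))}=n\cdot2^{O(t(\log\Delta))}.$$
This is $O(n)$ in Case I, $n\cdot2^{O((\log\Delta)^\gamma)}$ in Case II, and $n(\log\Delta)^{O(1)}$ in Case III. Theorems 1 and 3 follow. ∎

Corollary 4 is Theorem 3(b) with $\Delta=\max\{n,4\}$, since proper minor-closed classes have separators of size $O(\sqrt n)$ [1].

## 5 Proof of Theorem 2

We first construct very many graphs with separators of size $O(n/\log n)$, and then subdivide them.

Let $q$ be a large integer. Put $M:=2^{3q}$, $N:=2^{4q}$ and $r:=\lfloor q/4096\rfloor$. Consider graphs on the $N$-element set $\{0,1\}^q\times[M]$ in which every edge projects to an edge of the hypercube. A cycle is *local* if its projection lies in a Hamming ball of radius $r$. Such a graph is *good* if it has exactly $4N$ edges, maximum degree at most $100$, and no local cycle.

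**Lemma 13.** *There are at least $N^{3N}/2$ good graphs.*

*Proof.* Include each possible edge independently with probability $p:=16/(qM)$. The expected number of edges is $8N$.

The adjacency matrix of a Hamming ball of radius $r$ has spectral radius at most $2\sqrt{rq}$. To see this, take the positive vector with entry $(r/q)^{j/2}$ at distance $j$ from the centre. The matrix multiplies each of its entries by at most $2\sqrt{rq}$. Counting closed walks in each of the $2^q$ balls, the expected number of local cycles is at most
$$4^q\sum_{\ell\ge3}\big(2\sqrt{rq}\,Mp\big)^\ell\le4^q\sum_{\ell\ge3}2^{-\ell}\le\sqrt N.$$
The expected number of edges with an end of degree greater than $100$ is at most $16N(16e/100)^{100}$, which is less than $N/100$.

So, with probability at least $1/2$, there are at least $7N$ edges, at most $N$ local cycles, and at most $N$ edges with an end of degree greater than $100$. The random graph then contains a good graph. Any given good graph is contained with probability $p^{4N}\le M^{-4N}=N^{-3N}$, and the lemma follows. ∎

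**Lemma 14.** *Every $m$-vertex subgraph $H$ of a good graph has treewidth at most $O(m/q)+1$.*

*Proof.* If $m\le r$, then any cycle of $H$ would be local, so $H$ is a forest. Suppose $m>r$, and let $\xi:=2^{-16}$. It suffices to find $O(m/q)$ vertices whose deletion leaves components with at most $(1-\xi)m$ vertices. Recursion then bounds the treewidth by a geometric series.

Call a hypercube coordinate *split* if each of its two values is taken by at least $\xi m$ vertices of $H$. If at least $\xi q$ coordinates are split, then one of them is changed by at most $50m/(\xi q)$ edges. Delete one end of each such edge.

Otherwise, let $z\in\{0,1\}^q$ take a majority value in every coordinate. The average distance from $z$ to the projection of a vertex is at most $2\xi q$. So at least half of the vertices project to within distance $4\xi q\le r/2$ of $z$.

For some integer $j\in(r/2,r]$, at most $2m/r$ vertices project to distance exactly $j$ from $z$. Delete them. At most $m/2$ vertices lie farther out. Those closer in induce a forest, and deleting one more vertex splits this forest into components with at most $m/2$ vertices. ∎

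*Proof of Theorem 2.* Let $s:=\lceil q^{\alpha-1}\rceil$, and replace every edge of every good graph by a path of length $s$. Each resulting graph has $n:=N+4N(s-1)$ vertices and $n':=4Ns\ge n$ edges, and $\log n=\Theta(q)$. Let $\mathcal G$ consist of all subgraphs of these graphs, for all large $q$.

Let $H'$ be such a subgraph, with $m$ vertices. Its $2$-core is the subdivision of a subgraph $H$ of a good graph. Since $|E(H)|\ge|V(H)|$, we have $|V(H)|\le m/s$. By Lemma 14, $H'$ has treewidth at most $O(m/(sq))+2$. It therefore has a balanced separator of size
$$O(m/q^\alpha)+3=O(m/\lg^\alpha m).$$

Suppose an $n$-induced-universal graph for $\mathcal G$ has $u$ vertices. A good graph is determined by the vertex set of an induced copy of its subdivision, together with the images of its $N$ original vertices. By Lemma 13,
$$\binom un\,n^N\ge N^{3N}/2 .$$
For large $q$, this gives $(eu/n)^n\ge N^N$. Since $n\le4Ns$, we obtain $u\ge n\,2^{q/s}/e$.

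Now suppose an $n$-subgraph-universal graph for $\mathcal G$ has $u'$ edges. A good graph is determined by the edge set of a copy of its subdivision, together with the images of its non-isolated original vertices. Hence
$$\binom{u'}{n'}(2n'+1)^N\ge N^{3N}/2,$$
and in the same way $u'\ge n'\,2^{q/s}/e$.

Finally, $q/s=\Omega(\log^{2-\alpha}n)$. ∎

## 6 Discussion

Theorems 1 and 2 determine the critical exponent, but they do not decide the case $\alpha=2$. The hypothesis $\alpha>2$ is used twice: in Lemma 7, and in the first inequality of (1). In the latter, a coordinate at height $j$ costs a fraction of about $j^{1-\alpha}$ of the total weight, and these costs must be summable.

For unbounded degree, the results are not tight. Frames change gradually over a neighbourhood of each cut, and we can pay for that neighbourhood only when degrees are bounded. This is why Theorem 3(a) requires $\alpha>4$. We do not know whether every $\alpha>2$ gives size $n\Delta^{o(1)}$.

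We also do not know whether the factor $(\log\Delta)^{O(1)}$ in Theorem 3(b) can be removed from the number of vertices. In our construction it pays for the heights and indices of a vertex and its out-neighbours. Star forests show that a factor of order $\log\Delta$ must remain in the number of edges.
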